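\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\e}{\epsilon}
\newcommand{\LL}{\mathcal{L}}
\begin{document}
\begin{center}
{\LARGE\bf Forward and reverse bifurcations\\[2mm] of the $q$-logistic map}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The $q$-logistic map is studied as a function of its deformation parameter
$\e$, at fixed nonlinearity $a$. For $1+2\sqrt2<a<4$ the co-existence of
attractors is destroyed by a crisis and returns on a second, explicit, range
of $\e$. On this range the map is proved to run through the entire
bifurcation diagram of the logistic map, exactly once and in reverse order.
The bound $1+2\sqrt2$ cannot be lowered. For $a$ close to $4$ the direction of
the bifurcations is determined for all $\e>-1$: the topological entropy rises
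monotonically to $\log 2$ and then falls monotonically to zero.
\end{abstract}

\section{Introduction}
The $q$-exponential function of Tsallis suggests the deformed numbers
$[x]=x/(1+\e(1-x))$, with $\e=1-q$. Jaganathan and Sinha~\cite{JS} inserted
them in the logistic map $f_a(x)=ax(1-x)$ and obtained the $q$-logistic map
\begin{equation}
F(x)=f_a([x])=\frac{a(1+\e)x(1-x)}{(1+\e(1-x))^2},
\qquad 0\le x\le1,\quad \e>-1 .
\end{equation}
They found that the fixed point $0$ can co-exist with a second attractor, and
explained this by an invariant interval. They also observed numerically that
the second attractor undergoes reverse bifurcations as $\e$ grows. C\'anovas
and Mu\~noz-Guillermo~\cite{CM} later computed the topological entropy $h$,
and showed that $h(F)$ can be positive when $h(f_a)=0$; see also the
review~\cite{PP}.

Proving that all the bifurcations of a family go in one direction is a
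classical problem. For $f_a$ the solution is due to Douady, Hubbard and
Sullivan, and to Milnor and Thurston (see~\cite{MT}). Tsujii~\cite{T} deduced
it from the positivity of a sum along the critical orbit. Levin, Shen and van
Strien~\cite{LSS} obtained this positivity for many other families by lifting
holomorphic motions, and Smania~\cite{S} has recently treated $|x|^\ell+c$.
The map $F$ is a real quadratic rational map. For the unimodal maps of this
kind, Filom~\cite{Fi}, Gao~\cite{G}, and Bonifant, Milnor and
Sutherland~\cite{BMS} showed that the level sets of the entropy are connected
in the two-dimensional moduli space. This does not tell us how often, or in
which direction, a line of constant $a$ crosses those level sets. Along such a
line Tsujii's sum can take both signs.

Here we determine these crossings in two situations. Theorem~1 describes the
reverse bifurcations completely for $1+2\sqrt2<a<4$. Theorem~2 covers the
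whole $\e$-axis when $a$ is close to $4$. Its proof rests on a quantitative
form of the lifting method of~\cite{LSS}, with an error bound that does not
depend on the period.

\section{A normal form for the $q$-logistic map}
Throughout, $2<a<4$. Let us write
\begin{equation}
\delta=4-a,\qquad A=a-2=2-\delta,\qquad \mu=\frac{a}{1+\e}=F'(0).
\end{equation}
The variable $z=(1+\e)(1-x)/x$ satisfies $[x]=1/(1+z)$, so that
$F(x)=az/(1+z)^2$. In this variable $F$ becomes the map
\begin{equation}
G(z)=\frac{g(z)}{\mu},\qquad
g(z)=z+\frac1z-A=\delta+\frac{(z-1)^2}{z},
\end{equation}
of $[0,\infty]$. This is Milnor's mixed normal form~\cite{M}. The point $x=0$
is now $z=\infty$. We have $G(1/z)=G(z)$, and $G$ takes its minimum
$v=\delta/\mu$ at the critical point $z=1$. The second iterate is
\begin{equation}
G^2(z)=\frac1y-\frac A\mu+\frac y{\mu^2},\qquad y=g(z).
\label{two}
\end{equation}
Since $[x]$ is a M\"obius map, $F$ has negative Schwarzian derivative.

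\section{Co-existence of attractors}
We first make the invariant-interval criterion of~\cite{JS} explicit. Let
$\mu<1$, that is $\e>a-1$, so that $x=0$ is attracting. The finite fixed
points of $G$ are the roots of
$$Q(z)=(1-\mu)z^2-Az+1 .$$
They are real exactly when $\mu\ge a\delta/4$, or
\begin{equation}
\e\le\e_s=\frac{a}{4-a}.
\end{equation}
For $\e>\e_s$ we have $G(z)>z$ on $(0,\infty)$, and every orbit of $F$ tends
to $0$.

For $\e\le\e_s$ the smaller root is at most $2/A$, and the larger root $\beta$
is at least $2/A>1$. Points outside $[1/\beta,\beta]$ tend to $\infty$. Let
$J$ be the corresponding interval of $x$. It is invariant unless
$\mu/\delta>\beta$, which requires $\mu>\delta$. When $\mu>\delta$ we have
$Q(1)=\delta-\mu<0$, and
$$\delta^2Q(\mu/\delta)=(\mu-\delta)\{\mu(1-\mu)-\delta(1+\mu)\}.$$
So $J$ fails to be invariant exactly when
\begin{equation}
\mu^2-(1-\delta)\mu+\delta<0 .
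\label{crisis}
\end{equation}
In that case the critical point is attracted to $x=0$, and hence so is almost
every point~\cite[Ch.~III]{MS}.

The inequality (\ref{crisis}) has solutions precisely when
$\delta<\delta_0=3-2\sqrt2$, that is $a>1+2\sqrt2$. They form an interval
$(\mu_-,\mu_+)\subset(0,1)$ which contains $\sqrt2-1$, and
$\mu_-\mu_+=\delta$. The corresponding values $\e_\pm=a/\mu_\mp-1$ are
\begin{equation}
\e_\pm=\frac{a\left(a-3\pm\sqrt{(a-1)^2-8}\right)}{2(4-a)}-1 .
\end{equation}
Thus {\em the attracting fixed point $0$ co-exists with the invariant interval
$J$ exactly for}
$$
\begin{array}{ll}
\e\in(a-1,\e_s], & \mbox{if } 2<a\le1+2\sqrt2,\\[1mm]
\e\in(a-1,\e_-]\cup[\e_+,\e_s], & \mbox{if } 1+2\sqrt2<a<4 .
\end{array}
$$
For example, $a=3.9$ gives $\e_-\approx4.06$, $\e_+\approx29.04$ and
$\e_s=39$. The monotonic growth of the basin of $0$, reported in~\cite{JS} for
$a=3.5$, $3.7$ and $4$, therefore fails for every $a$ in $(1+2\sqrt2,4)$.

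\section{Reverse bifurcations}
\begin{theorem}
Let $1+2\sqrt2<a<4$. There is a decreasing homeomorphism
$b:[\e_+,\e_s]\to[1,4]$ such that $F$ on $J$ is topologically conjugate to
$f_{b(\e)}$ on $[0,1]$. Corresponding attracting cycles have the same
multiplier.
\end{theorem}

We use the following result of Douady and Hubbard~\cite[Ch.~IV]{DH}, whose
straightening theory was applied to the real quadratic rational maps
in~\cite{Fi}. Consider an analytic family of quadratic-like maps over a disc,
and let $K$ be the set of parameters for which the critical point does not
escape. Suppose that $K$ is compact, and that the critical value winds once
around the critical point when the parameter goes once around $K$. Then the
map $\chi$, which gives the parameter $c$ of the hybrid equivalent polynomial
$z^2+c$, is a homeomorphism of $K$ onto the Mandelbrot set.

\begin{proof}
Take the critical value $v=\delta(1+\e)/a$ as a complex parameter, so that
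$$G_v(z)=v\left(1+\frac\zeta\delta\right),\qquad \zeta=\frac{(z-1)^2}{z}.$$
Consider the disc
$$D=\{|z-\sqrt2|<1\}=\left\{\left|\frac{z-1}{z+1}\right|<\sqrt2-1\right\},$$
which is invariant under $z\mapsto1/z$. We have
$(z-1)^2/(z+1)^2=\zeta/(\zeta+4)$ and $(\sqrt2-1)^2=\delta_0$. So $z\in D$ if
and only if $\zeta$ lies in the disc with diameter
\begin{equation}
\left(-(2+\sqrt2)\delta_0,\ (2+2\sqrt2)\delta_0\right).
\label{disc}
\end{equation}
Let $v\in D$ and $G_v(z)\in D$. Then $G_v(z)/v$ is a product of two points of
$D$, so its distance from $2$ is less than $1+2\sqrt2$. Hence $\zeta$ lies in
the disc with diameter $(-2\sqrt2\,\delta,(2+2\sqrt2)\delta)$. As
$\delta<\delta_0$, this disc is compactly contained in the disc (\ref{disc}).

It follows that the sets $U_v=G_v^{-1}(D)$, $v\in D$, all lie in one compact
subset of $D$. They contain the critical point $1$ and stay away from the
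other critical point $-1$. Therefore $G_v:U_v\to D$ is an analytic family of
quadratic-like maps over $D$. Its set $K$ is compact, because $v\in K$
requires $v\in U_v$. The critical value is $v$ itself, so the winding number
is one. Thus $\chi$ is a homeomorphism. It commutes with complex conjugation,
and so it maps $K\cap\mathbb R$ onto $[-2,1/4]$.

The range $\e_+\le\e\le\e_s$ is $\mu_+\le v\le4/a$, which lies in $D$. For the
other real $v\in D$ the critical orbit tends to $\infty$, by Section~3. For
$v$ in this range put $R=\sqrt2+1$. Since $R\notin\overline U_v$ and
$G_v(R)\ge v>1/R$, we have $G_v(R)>R$. Also $R>2/A$, so $R>\beta$. Hence the
invariant interval $[1/\beta,\beta]$ lies in $D$, and it is the real part of
the filled Julia set. This shows that $K\cap\mathbb R=[\mu_+,4/a]$.

At $v=\mu_+$ the critical orbit is $1\mapsto1/\beta\mapsto\beta\mapsto\beta$,
so $\chi(\mu_+)=-2$ and $\chi$ is increasing. Define $b\in[1,4]$ by
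$\chi(v)=b/2-b^2/4$, so that $f_b$ is affinely conjugate to $z^2+\chi(v)$. The
hybrid equivalence of a real map can be chosen real, and it preserves the
multipliers of attracting cycles. Its restriction to $[1/\beta,\beta]$ is the
required conjugacy.
\end{proof}

So every periodic window of the logistic map appears exactly once in
$[\e_+,\e_s]$, in reverse order, and always together with the attractor $0$.
For $a<1+2\sqrt2$ no such complete copy exists. Indeed, the left side of
(\ref{crisis}) is then positive, the critical value never reaches $1/\beta$,
and $F$ on $J$ is never conjugate to $f_4$.

\section{Forward bifurcations}
\begin{theorem}
There is an $a_0<4$ such that, for $a_0<a<4$, the entropy $h(F)$ is
non-decreasing in $\e$ on $(-1,\e_-]$, equals $\log2$ on $[\e_-,\e_+]$, is
non-increasing on $[\e_+,\e_s]$, and vanishes for $\e\ge\e_s$. Each
superstable kneading sequence occurs for at most two values of $\e>-1$, and
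for exactly two if its entropy exceeds $\frac12\log2$.
\end{theorem}

The main work concerns $\e<\e_-$, that is $\mu>\mu_+$. From now on $\delta$ is
small, and in particular $\mu>1/2$. Constants written as $C$ or $O(\cdot)$ are
absolute.

\subsection{The direction of a bifurcation}
In the variable $t=\log z$ the map is
$$t\mapsto\varphi(t)+c,\qquad
\varphi(t)=\log\left(\delta+4\sinh^2\frac t2\right),\qquad c=-\log\mu,$$
and $c$ increases with $\e$. Suppose that the critical point has least period
$p$. For $1\le i\le p$ put
$$z_i=G^i(1)=e^{t_i},\quad u_i=e^{|t_i|},\quad
\sigma_i={\rm sign}\,t_i,\quad \kappa_i=\delta/g(z_i).$$
With $\Pi_i=\varphi'(t_1)\cdots\varphi'(t_i)$ and $\Pi_0=1$, the chain rule
gives
\begin{equation}
\frac{1}{\Pi_{p-1}}\frac{\partial t_p}{\partial c}
=T=\sum_{i=0}^{p-1}\frac1{\Pi_i}.
\label{T}
\end{equation}
We shall prove that $T<0$. Following~\cite{T,LSS}, define an operator on
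$\mathbb R^p$ by
$$(\LL Y)_i=\frac{Y_{i+1}-\kappa_iY_1}{\varphi'(t_i)}\quad(i<p),
\qquad(\LL Y)_p=0 .$$

The difficulty comes from close returns to the critical point, where
$1/\varphi'$ is unbounded. Define $\tau>0$ by $\cosh\tau=2/A$, so that
$\tau\sim\sqrt\delta$. We cut off these returns by setting $\gamma_i=0$ if
$|t_i|\le\tau$, and otherwise
\begin{equation}
\gamma_i=\frac1{|\varphi'(t_i)|}
=\tanh\frac{|t_i|}2+\frac{\delta}{2\sinh|t_i|}
=\tanh\frac{|t_i|}2+O\!\left(\frac{\sqrt\delta}{u_i}\right).
\label{gamma}
\end{equation}
The derivative of $1/\varphi'(t)$ has the sign of $A\cosh t-2$. Hence
$\gamma_i$ is a non-decreasing function of $u_i$. Moreover, for all $i$,
\begin{equation}
\frac1{2u_i}\le1-\gamma_i\le\frac2{u_i}.
\label{gap}
\end{equation}
The cut-off has only a small effect, however many close returns there are.

\begin{lemma}
Let $Z$ be holomorphic on the union of the discs $B_i=\{|t-t_i|<1\}$ and real
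at each $t_i$. Define
\begin{equation}
V_p=Z(0),\qquad V_i=Z(t_i)+\sigma_i\gamma_iV_{i+1}\quad(i<p).
\label{V}
\end{equation}
Let $M>0$ be such that $|V_i|\le M$, and $|Z'|\le M/u_i$ on $B_i$, for all
$i$. If $\delta$ is below an absolute constant, then $\LL$ has spectral radius
at most $1$, the equations $Y_i=(\LL Y)_i+Z(t_i)$ have a unique solution, and
$$|Y_1-V_1|\le C\delta^{1/4}M .$$
\end{lemma}

\begin{proof}
Scale $Z$ so that $M=1$. Put $r=\delta^{1/4}$ and $\eta=C_0r^2$, with $C_0$
chosen below and $\delta$ so small that $\eta\le r$. Set $V^0=0$ and
$V^{n+1}_i=Z(t_i)+\sigma_i\gamma_iV^n_{i+1}$, the last term being absent for
$i=p$. By induction $|V^n_i-V_i|\le1$, so $|V^n_i|\le2$. Also $V^n=V$ for
$n\ge p$.

We construct holomorphic functions $h^n_1,\dots,h^n_p$ of $s$, $|s|<r$, whose
values are pairwise distinct for each $s$ and which satisfy
\begin{equation}
h_i^n(0)=t_i,\qquad |h^n_i(s)-t_i-sV^n_i|\le\eta .
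\label{encl}
\end{equation}
Start with $h^0_i\equiv t_i$. Given $h^n$, let $d_i=h^n_i-t_i$, so that
$|d_i|\le3r$, and let $\zeta_i=4\sinh^2(t_i/2)$. Define $\hat h_p=0$ and, for
$i<p$,
\begin{equation}
4\sinh^2\frac{\hat h_i}2=\mu\left(e^{h^n_{i+1}}-e^{h^n_1}\right)
=\zeta_ie^{d_{i+1}}+\delta\left(e^{d_{i+1}}-e^{d_1}\right),
\label{lift}
\end{equation}
with $\hat h_i(0)=t_i$. The right sides are non-zero and pairwise distinct,
since the $h^n_i$ are distinct and have small imaginary parts. In particular
they have holomorphic square roots. There are two cases.

If $|t_i|\le\tau$, the right side is $O(\delta)$. So $\hat h_i$ is
holomorphic and $\hat h_i-t_i=O(r^2)$.

If $|t_i|>\tau$, then $\zeta_i\ge\delta$, and the right side is
$\zeta_ie^\xi$ with $\xi=d_{i+1}+O(r\delta/\zeta_i)$. Thus
$\hat h_i=\Phi(\xi)=2\,{\rm arsinh}\,w$, where $w=e^{\xi/2}\sinh(t_i/2)$. We
have $\Phi'(0)=\tanh(t_i/2)$. For $|\xi|\le1$ we have ${\rm Re}\,w^2\ge0$, so
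$\Phi''=\frac12w(1+w^2)^{-3/2}=O(1/u_i)$. Finally,
$(\delta/\zeta_i)\tanh(t_i/2)=\delta/(2\sinh t_i)=O(r^2/u_i)$.

By Taylor's formula and (\ref{gamma}), both cases give
$$\hat h_i=t_i+\sigma_i\gamma_id_{i+1}+O(r^2/u_i).$$
Now set $h^{n+1}_i=\hat h_i+sZ(\hat h_i)$. Since
$Z(\hat h_i)=Z(t_i)+O(r/u_i)$, we obtain
$$|h^{n+1}_i-t_i-sV^{n+1}_i|\le\gamma_i\eta+C_1r^2/u_i,$$
with $C_1$ independent of $C_0$. By (\ref{gap}), the choice $C_0=2C_1$ gives
(\ref{encl}) for $n+1$.

The $\hat h_i$ are distinct by (\ref{lift}). If $|t_i-t_j|\le1/2$, then
$\hat h_i$ and $\hat h_j$ lie in $B_i$, where $t\mapsto t+sZ(t)$ is injective
because $|sZ'|<1$. If $|t_i-t_j|>1/2$, then (\ref{encl}) keeps the new points
apart. So the $h_i^{n+1}$ are distinct, and the construction is complete.

Let $Y^n$ be the derivative of $h^n$ at $s=0$. Differentiating (\ref{lift})
gives $Y^{n+1}_i=(\LL Y^n)_i+Z(t_i)$, with $Y^0=0$. Cauchy's estimate and
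(\ref{encl}) give $|Y^n_i-V^n_i|\le C_0r$.

Every $W\in\mathbb R^p$ is the vector of values at the $t_i$ of a real
polynomial $Z$, and this $Z$ satisfies the hypotheses for some $M$. Hence the
sums $\sum_{j<n}\LL^jW$ are bounded in $n$ for every $W$. So $\LL$ has
spectral radius at most $1$, and $1$ is not an eigenvalue. For the given $Z$,
the averages of the bounded sequence $Y^n$ therefore converge to the unique
solution $Y$, and $|Y_1-V_1|\le C_0r$.
\end{proof}

From here on $Y$ and $V$ refer to $Z\equiv1$. Multiply the $i$-th of the
equations $X=\rho\LL X+W$ by $\rho^{i-1}/\Pi_{i-1}$ and add. This gives
$$\Delta(\rho)X_1=\sum_{i=1}^p\frac{\rho^{i-1}W_i}{\Pi_{i-1}},\qquad
\Delta(\rho)=1+\sum_{i=1}^{p-1}\frac{\rho^i\kappa_i}{\Pi_i}.$$
If $\Delta(\rho)=0$, we can put $X_1=1$ and solve backwards from $i=p$ to get
$X=\rho\LL X$. The Lemma excludes this for $0<\rho\le1$. As $\Delta(0)=1$, we
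have $\Delta(1)>0$. Since $\Delta(1)Y_1=T$, {\em it is enough to show that
$Y_1<0$.}

\subsection{Bounds for the cut-off recursion}
We argue by contradiction. Suppose that $Y_1\ge0$ along a sequence of
superstable parameters with $\delta\to0$ and $\mu>\mu_+$. We pass to
subsequences freely, and $o(1)$ refers to this sequence. By (\ref{two}),
$1/\delta-4<z_2<1/\delta$, and so $\gamma_1,\gamma_2\to1$.

The smallest point of the cycle is $z_1$. Its largest point is $z_2$, since a
point $z>1$ with $G(z)>z$ has an increasing orbit. If $z_j,\dots,z_m>1$ and
$z_{m+1}\le1$, put
$$S_j=1+\gamma_j+\gamma_j\gamma_{j+1}+\dots+\gamma_j\cdots\gamma_{m-1}.$$
Both $G$ and $\gamma$ are non-decreasing for $z>1$, so $S_j\le S_2$. We write
$S=S_2$.

Let $\max V_i=1+N$, where $N\ge0$. By (\ref{V}), a negative minimum of the
$V_i$ can occur only where $\sigma_i=-1$. Hence $-N\le V_i\le1+N$. Put
$\theta=9/20$ and $I=[-\theta N,1+\theta N]$. We claim that
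\begin{equation}
\gamma_iV_{i+1}\in I\qquad\mbox{whenever } z_{i+1}\le1,\quad 1\le i<p.
\label{I}
\end{equation}
This is clear for $i+1=p$, and we go downwards in $i$. If $z_{i+1}<1$ and
$z_{i+2}\le1$, then $V_{i+1}=1-\gamma_{i+1}V_{i+2}\in1-I=I$, and (\ref{I})
follows. If $z_{i+1}<1<z_{i+2}$, then $\mu<g(z_{i+1})<1/z_{i+1}$, so that
$g(z_i)<1$. This gives $\tanh(|t_i|/2)<1/\sqrt5$, hence $\gamma_i\le\theta$,
and (\ref{I}) follows again.

Consequently $V_j\in S_j+I$ whenever $z_j>1$. If $N>0$, the maximum of the
$V_i$ is attained at such a $j$, and so $N\le S+\theta N$. Therefore
\begin{equation}
N\le\frac{20}{11}S,\qquad V_2\ge S-\theta N\ge\frac2{11}S .
\end{equation}
If $S\ge11$, we can take $M=2S$ in the Lemma, while
$V_1=1-\gamma_1V_2\le-S/11+o(S)$. Then $Y_1<0$, a contradiction.

So $S<11$, and $|V_i|\le21$ for all $i$. This forces $\mu\to\infty$, since for
bounded $\mu$ the points $z_2,\dots,z_{13}$ would tend to infinity and give
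$S\ge12-o(1)$. The Lemma now gives
\begin{equation}
Y_1=V_1+o(1).
\label{YV}
\end{equation}

We need two further estimates. If $z_{i+1}<1$, the numbers $P_i=V_i-1$ satisfy
\begin{equation}
P_i=\sigma_i\gamma_i\{(1-\gamma_{i+1})-\gamma_{i+1}P_{i+2}\}.
\label{P}
\end{equation}
The first estimate is that, uniformly in $i$,
\begin{equation}
V_i=1+o(1)\qquad\mbox{if } u_i\le\mu^{1/4}.
\label{mod}
\end{equation}
To see this, let $E$ be the largest $|P_i|$ among these indices. As $P_p=0$,
we may suppose that it is attained at some $i<p$. Here
$y=g(z_i)\le u_i-\frac12$, so $z_{i+1}\le\mu^{-3/4}$ and (\ref{P}) applies. If
$y<\mu^{-1/4}$, then $\gamma_i=o(1)$ and so $E=o(1)$. Otherwise (\ref{two})
gives
$$\frac1{u_i}\le\frac1{y+\frac12}\le\frac1y-\frac2\mu<z_{i+2}<\frac1y\le\mu^{1/4}.$$
Then $E\le\gamma_i(2\mu^{-3/4}+E)$, and (\ref{gap}) gives $E\le4\mu^{-1/2}$.

For the second estimate, let $1/\mu\le z_j\le1$, and let $k\ge j$ be the first
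index with $u_k\le\mu^{1/4}$. Since $G$ maps $[1/\mu,\mu^{-1/4})$ into
$[1/\mu,1)$, we have $z_l<1$ and $V_l=1-\gamma_lV_{l+1}$ for $j\le l<k$.
Introduce the non-negative weights
$$\omega_l=\gamma_j\cdots\gamma_{l-1}(1-\gamma_l)\quad(j\le l<k),\qquad
\omega_k=\gamma_j\cdots\gamma_{k-1},$$
whose sum is $1$. Expanding the recursion and using (\ref{mod}) at $k$, we get
\begin{equation}
V_j=\sum_{l-j\ {\rm even}}\omega_l+o(1).
\label{alt}
\end{equation}

\subsection{The sign of $Y_1$}
For large $\mu$ the map $G$ has one positive fixed point $\alpha$, and
$\alpha<1$. From $\mu\alpha=g(\alpha)<1/\alpha$ we get $\alpha<\mu^{-1/2}$.
Since $V_1=1-\gamma_1(1+\gamma_2V_3)$, equation (\ref{YV}) says that
$Y_1=-V_3+o(1)$. We distinguish three positions of $z_3$.

\medskip\noindent{\em (i) $z_3>1$.} Let $z_3,\dots,z_m>1$ and $z_{m+1}\le1$.
Either $u_m\le\mu^{1/4}$ and (\ref{mod}) applies at $m$, or $z_{m+1}\ge1/\mu$
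and (\ref{alt}) applies at $m+1$. In both cases $V_m\ge1-o(1)$. By (\ref{V}),
$V_3\ge1-o(1)$, and so $Y_1<0$.

\medskip\noindent{\em (ii) $\alpha\le z_3\le1$.} As $g(z_2)\ge1$, we can use
(\ref{alt}) with $j=3$. The map $G$ decreases on $(0,1]$. So for $3\le l\le k$
we have $z_l\ge\alpha$ if $l$ is odd, and $z_l\le\alpha<\mu^{-1/2}$ if $l$ is
even. Hence $k$ is odd, and $\omega_{l+1}\le\omega_l$ for every odd $l<k$.
Thus $V_3\ge\frac12-o(1)$, and $Y_1<0$.

\medskip\noindent{\em (iii) $z_3<\alpha$.} Here $Y_1$ may be small, and we
measure it against $\nu=1/(\mu\delta^2)$. From
$1/\delta-6<g(z_2)<\mu\alpha<\sqrt\mu$ we get $\nu\le2$ and $z_2<1/\alpha$.

Subtracting and adding the equations of a $2$-cycle $\{z,z'\}$ gives
$zz'=1/(1+\mu)$ and $z+z'=A$. For $\alpha<z\le1$ we have
$z+G(z)<1+\alpha<A$, so $G^2$ has no fixed point there. As $G^2(1)>1$, it
follows that $G^2(z)>z$ on $(\alpha,1]$. In particular
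$z_4=G^2(1/z_2)>1/z_2$, and $G^2$ maps $[1/z_2,z_2]$ into itself. So $p$ is
even, and
\begin{equation}
u_i<1/\delta\quad(i\mbox{ even}),\qquad z_i<\nu\delta\quad(i\mbox{ odd}).
\label{par}
\end{equation}
For even $i<p$, (\ref{gap}) gives $1-\gamma_i\ge\delta/2$ and
$1-\gamma_{i+1}\le2\nu\delta$. Taking the maximum in (\ref{P}) yields
$|P_i|\le4\nu$ for all even $i$.

Let $k\ge4$ be the first even index with $z_k\ge1/4$. By (\ref{P}),
\begin{equation}
-P_4=\sum_{4\le i<k,\ i\ {\rm even}}\gamma_4\cdots\gamma_i(1-\gamma_{i+1})
\ -\ \gamma_4\cdots\gamma_{k-1}P_k .
\label{P4}
\end{equation}
By (\ref{two}), $1/z_4>1/\delta-6$ and $1/z_{i+2}>1/z_i-2$ for the indices in
this sum. Thus $1/z_i$ descends to $4$ or below in steps of less than $2$.
Hence $\sum1/u_i\to\infty$, and by (\ref{gap}) the last term of (\ref{P4}) is
$o(\nu)$.

In the first $\lfloor1/(5\delta)\rfloor$ terms of the sum we have
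$u_i\ge1/(2\delta)+2$. So $z_{i+1}\ge\nu\delta/2$ and
$1-\gamma_{i+1}\ge\nu\delta/4$. Each factor $\gamma_l$ in these terms is at
least $1-4\delta$, so each product of them is at least $e^{-2}$. The other
terms are non-negative. Therefore $-P_4\ge\nu/200$, and
\begin{equation}
V_1=(1-\gamma_1)-\gamma_1\gamma_2\{(1-\gamma_3)-\gamma_3P_4\}
\le-\frac\nu{200}+o(\nu).
\label{V1}
\end{equation}
If $\nu\ge1/10$, this and (\ref{YV}) give $Y_1<0$.

If $\nu<1/10$, we apply the Lemma with another function $Z$. By (\ref{par}),
the discs $B_i$ with odd $i$ do not meet those with even $i$. Put $Z=0$ on the
former, and on the latter put
$$Z(t)=1-\sqrt{1+2Aw-a\delta w^2},\qquad w=e^{-t}/\mu .$$
On these discs $w=O(\nu\delta)$, so $Z$ and $Z'$ are $O(\nu\delta)$. For odd
$i$ and $y=g(z_i)=\mu z_{i+1}$ we have
$$\varphi'(t_i)=-\frac{\sqrt{(y+A)^2-4}}{y}=Z(t_{i+1})-1 .$$
Now add $Z(t_i)-1$ to $Y_i$ and to $V_i$ for even $i$, and leave the odd
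components unchanged. By the last identity, the new vectors solve the
equations of the Lemma for this $Z$. The new $V_i$ are $O(\nu)$, since they
equal $P_i+Z(t_i)$ for even $i$ and $-\gamma_iV_{i+1}$ for odd $i$. Also
$|Z'|\le C\nu/u_i$ on $B_i$, by (\ref{par}). So we can take $M=C\nu$, and
$Y_1=V_1+O(\delta^{1/4}\nu)$. By (\ref{V1}), $Y_1<0$.

\medskip
Each case contradicts our assumption. Hence, for all small $\delta$, we have
$T<0$ at every superstable parameter with $\e<\e_-$.

\subsection{Proof of Theorem 2}
Two kneading sequences are compared at the first place $n$ where they differ.
The one with the smaller product $\sigma_1\cdots\sigma_n$ is the higher, and
the entropy is non-decreasing in this order~\cite{MT}. The first $n$ symbols
change only at superstable parameters of period at most $n$, which are
isolated. Near such a parameter $c_0$, of period $p$, equation (\ref{T}) shows
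that $\sigma_1\cdots\sigma_p$ is the sign of $T(c-c_0)$. Since $T<0$, the
kneading sequence strictly rises there. So the entropy is non-decreasing on
$(-1,\e_-)$, and no superstable sequence occurs twice in this range.

On $[\e_-,\e_+]$ both branches of $F$ on $J$ cover $J$, so $h=\log2$, and the
critical point is not periodic. On $[\e_+,\e_s]$ we use Theorem~1 and the
monotonicity of the logistic family~\cite{MT}. They show that $h$ is
non-increasing and that each superstable sequence occurs exactly once. For
$\e>\e_s$ every orbit tends to $0$.

Finally, if $\mu\ge\delta^{-2}$ then $z_2<1/\delta<1/\alpha$. The interval
$[\alpha,1/\alpha]$ is then a restrictive interval of period two, and so
$h\le\frac12\log2$. By the intermediate value property of kneading
sequences~\cite{MT,MS}, every superstable sequence of larger entropy also
occurs in $(-1,\e_-)$. \qed

\section{Conclusions}
The reverse bifurcations seen in~\cite{JS} have an exact description for
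$1+2\sqrt2<a<4$. Beyond an explicit crisis window, increasing the deformation
undoes the whole logistic bifurcation diagram, each step occurring once and in
co-existence with the attractor $0$. For $a$ close to $4$ the kneading
sequence only rises before this window, so the entropy is a unimodal function
of $\e$.

Two limitations remain. The constant $a_0$ has not been estimated. For
$a\le1+2\sqrt2$ we have found the range of co-existence but not the direction
of the bifurcations. We conjecture that the entropy is unimodal in $\e$ for
every $a$. It would also be of interest to settle the same question for the
deformation based on Heine's basic numbers~\cite{BP}.

\end{document}
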